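\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bX}{{\mathbf X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\oB}{\overline{B}}
\newcommand{\tV}{{\tilde V}}
\newcommand{\tX}{{\tilde X}}
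\newcommand{\sHom}{{\mathcal H}om}

\title{Large varieties in group completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple adjoint group with Borel subgroup $B$. To any
subvariety $V$ of $G/B$ we attach a large variety, the closure of its
preimage in the canonical completion of $G$. When $V$ is a Schubert
variety, Brion and Polo showed that this closure is normal and
Cohen-Macaulay. We determine all normal large varieties: they
correspond to the multiplicity-free $V$, and they have rational
singularities ($F$-rational, in positive characteristic). We then show
that the normalization of a large variety has rational singularities
exactly when the general Schubert curve sections of $V$ have genus
zero. Here the nonzero Schubert coefficients of $V$ are assumed to be
invertible in the ground field; without this, the statement fails in
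every positive characteristic. Both sufficient conditions apply to all
equivariant embeddings of reductive groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a semisimple adjoint group over an algebraically closed
field $k$, let $B$ be a Borel subgroup, and let $\bX$ be the canonical,
or wonderful, completion of $G$. Brion and Polo \cite{BP} proved that
the closures in $\bX$ of the double classes $BwB$, the large Schubert
varieties, are normal and Cohen-Macaulay. Brion and Thomsen \cite{BT}
showed that these closures are $F$-regular in any equivariant embedding
of a reductive group, and He and Thomsen \cite{HT} extended this to all
$B\times B$-orbit closures. Recently, Bao and Song \cite{BS} obtained
$F$-regularity for the closures of double Bruhat cells in embeddings of
symmetric spaces. In a given embedding, each of these results concerns
a finite list of subvarieties.
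\smallskip

Here we ask for stability under $B$ on one side only. For an arbitrary
subvariety $V$ of $G/B$, let $\bX(V)$ be the closure in $\bX$ of the
preimage of $V$ in $G$. These {\sl large varieties} are all the
subvarieties of $\bX$ which meet $G$ and are stable under right
multiplication by $B$. We find out exactly how far the theorem of Brion
and Polo extends among them. Throughout, ``rational singularities''
means ``$F$-rational singularities'' in positive characteristic; such
singularities are normal and Cohen-Macaulay.
\smallskip

Recall that $V$ is multiplicity-free if the coefficients of its class
in the Schubert basis are all $0$ or $1$. Our first result holds in any
characteristic: {\it $\bX(V)$ is normal if and only if $V$ is
multiplicity-free, and in that case it has rational singularities}
(Theorem \ref{normal}). These conditions also amount to the reducedness
of the intersection of $\bX(V)$ with the closed orbit.
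\smallskip

For all other $V$, it is natural to pass to the normalization. In
characteristic zero, we prove that {\it the normalization of $\bX(V)$
has rational singularities if and only if all curves cut on $V$ by
general translates of Schubert varieties have rational components}
(Theorem \ref{rational}). We then say that $V$ has genus zero. With a
scheme-theoretic definition of this notion, the criterion remains valid
in characteristic $p$, provided that $p$ divides no nonzero Schubert
coefficient of $V$. This proviso cannot be dropped, for any $p$
(Theorem \ref{wild}).
\smallskip

The ``if'' parts of both criteria hold in every equivariant embedding
of a connected reductive group, including the singular ones (Theorem
\ref{main}). They apply, for instance, to the closures of the double
classes $HgB$, where $H$ is any connected spherical subgroup, under
mild assumptions in positive characteristic (Corollary \ref{sph}).
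\smallskip

Multiplicity-free subvarieties of $G/B$ were shown to be normal and
Cohen-Macaulay by Brion \cite{B1,B3}, and $F$-rational by Larson
\cite{L}. Their multicones for products of projective spaces are
studied by Berget and Fink \cite{BF} and in \cite{L}; for products of
projective lines, these are essentially large varieties in products of
spaces of $2\times 2$ matrices. Brion also gave a normality criterion
for $B$-stable subvarieties containing no $G$-orbit
\cite[Theorem 2]{B3}, but $\bX(V)$ always contains orbits of the right
action of $G$. The genus zero condition is modelled on a classical one
for subvarieties of projective space, which characterizes the
birational projections of varieties of minimal degree; see e.g.
\cite{BLPS}.
\smallskip

The proofs have two steps. We first study $V$ and its Schubert sections
by Brion's descending induction, applied as in \cite{L} to the test
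submodule of the canonical sheaf. As finite covers appear in the
induction, we work with varieties which are only finite over $G/B$.
We then use the degeneration of the diagonal of $G/B$ constructed in
\cite{BP}. It expresses the cohomology and the local cohomology of a
large variety in terms of the sections of $V$ and of large Schubert
varieties, to which \cite{BT} applies. The converse statements come
from the fact that every Schubert section of $V$ appears in a fiber of
a natural birational morphism onto $\bX(V)$.
\smallskip

We do not characterize the large varieties which are merely
Cohen-Macaulay. When $p$ divides a nonzero Schubert coefficient of
$V$, our second criterion gives only a necessary condition.

\section{Large varieties and Schubert sections}

The ground field $k$ is algebraically closed, of characteristic
$p\geq 0$. Varieties are irreducible, and subvarieties are closed. Let
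$G$ be a connected reductive group, with Borel subgroup $B$, maximal
torus $T\subseteq B$ and Weyl group $W$. Let $\ell$ be the length
function and $w_0$ the longest element. Put $\cB:=G/B$ and
$N:=\dim\cB$. A simple root $\alpha$ gives a reflection $s_\alpha$, a
minimal parabolic subgroup $P_\alpha$, and a Zariski locally trivial
$\mP^1$-bundle $f_\alpha:\cB\to G/P_\alpha$.

For $w\in W$, let $S(w)\subseteq\cB$ be the Schubert variety,
$\partial S(w)$ the union of the smaller ones, and $\cI_w$ the ideal
sheaf of $\partial S(w)$ in $S(w)$. We use the following facts, see
\cite[Chapters 2 and 3]{BK}. Schubert varieties in $\cB$ and in
$G/P_\alpha$ are normal, and their structure sheaves have no higher
cohomology. Intersections of unions of Schubert varieties are reduced.
If $\theta$ is a Bott-Samelson resolution of $S(w)$, with boundary
divisor $\partial$, then
\begin{equation}\label{bs}
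R\theta_*\cO=\cO_{S(w)},\qquad R\theta_*\cO(-\partial)=\cI_w.
\end{equation}
(The second formula is $R\theta_*\omega=\omega_{S(w)}$, twisted by a
line bundle.)

An {\it equivariant embedding} of $G$ is a normal $G\times G$-variety
$X$ containing $G$ as an open orbit. For a closed subset $V$ of $\cB$,
let $X(V)$ be the closure in $X$ of the preimage of $V$ in $G$. When
$V$ is a subvariety, we call $X(V)$ a {\it large variety} and we denote
its normalization by $\tX(V)$. We write $X(w):=X(S(w))$ and
$\oB:=X(1)$.

By a {\it variety over} $\cB$ we mean a normal variety $V$ with a
finite morphism $\nu:V\to\cB$. We always put $n:=\dim V$. The
{\it Schubert sections} of $V$ are the schemes
$$
V(g,w):=\nu^{-1}(gS(w))\qquad(g\in G,\ w\in W).
$$
For general $g$, this scheme is empty or of pure dimension
$d:=n+\ell(w)-N$, and it avoids any given closed subset of $V$ or of
$S(w)$ of codimension $>d$ \cite{Kl}. The same holds over $G/P_\alpha$.

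If $\ell(w)=N-n$, the length of a general $V(g,w)$ is the intersection
number $d_w(V):=\nu_*[V]\cdot[S(w)]$. These {\it multidegrees} are the
Schubert coefficients of $\nu_*[V]$, and they are not all zero. We say
that $V$ is {\it tame} if its nonzero multidegrees are invertible in
$k$. We say that $V$ has {\it genus zero} if
$$
H^1(V(g,w),\cO)=0\quad\text{for $\ell(w)=N-n+1$ and general $g$.}
$$
A subvariety $V$ of $\cB$ is called tame, or of genus zero, if its
normalization $\tV$ is. If $p=0$, every $V$ is tame, and the general
curve sections of $\tV$ are smooth and birational to those of $V$. So
$V$ then has genus zero if and only if all components of its general
curve sections are rational.

Let $V$ be a variety over $\cB$ and $\alpha$ a simple root. Let
$$
V\overset{h}{\longrightarrow}V_\alpha\longrightarrow G/P_\alpha
$$
be the Stein factorization of $f_\alpha\nu$. The fibers of $h$ have
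dimension at most one. The $\mP^1$-bundle
$$
V^\alpha:=V_\alpha\times_{G/P_\alpha}\cB
$$
is again a variety over $\cB$, with structure map $\nu^\alpha$, and
$\nu$ factors through a finite morphism $j:V\to V^\alpha$. If $h$ is
birational, we say that $\alpha$ {\it raises} $V$; then
$\dim V^\alpha=n+1$. Otherwise $\dim V^\alpha=n$ and $j$ is surjective.

\begin{lemma}\label{raise}
(i) Assume that $\alpha$ raises $V$, that $w<ws_\alpha$ and that
$\ell(w)\leq N-n$. Then $V^\alpha(g,w)\cong V(g,ws_\alpha)$ for
general $g$.

\noindent
(ii) If $\alpha$ raises $V$, every nonzero multidegree of $V^\alpha$ is
a multidegree of $V$. Otherwise, $d_w(V)=\deg(j)\,d_w(V^\alpha)$ for
all $w$ of length $N-n$.

\noindent
(iii) If $V$ is tame of genus zero, then so is $V^\alpha$, and
$R^1h_*\cO_V$ is a torsion sheaf.
\end{lemma}

\begin{proof}
(i) Put $S':=f_\alpha(S(w))$. The map $S(w)\to S'$ is birational, and
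$f_\alpha^{-1}(S')=S(ws_\alpha)$. With fiber products taken over
$G/P_\alpha$, we have morphisms
$$
V^\alpha(g,w)=V_\alpha\times gS(w)\longrightarrow V_\alpha\times gS'
\longleftarrow V\times gS'=V(g,ws_\alpha).
$$
By normality, $h$ and $S(w)\to S'$ are isomorphisms outside closed
subsets of codimension at least two of their targets. The middle scheme
has dimension at most one and avoids these subsets. So both morphisms
are isomorphisms.

(ii) If $ws_\alpha<w$, then $V^\alpha(g,w)$ is a $\mP^1$-bundle. So it
is empty if it is finite, and $H^1(V^\alpha(g,w),\cO)=0$ if it is a
curve. Together with (i), this gives the first assertion. The second
one holds because $j_*[V]=\deg(j)[V^\alpha]$.

(iii) Tameness of $V^\alpha$ follows from (ii). If $\alpha$ raises $V$,
then $V^\alpha$ has genus zero by (i) and the preceding remark, and
$R^1h_*\cO_V$ is clearly torsion.

Assume that $\alpha$ does not raise $V$. Then $\deg(j)$ is invertible
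in $k$, so that the trace makes $\cO_{V^\alpha}$ a direct summand of
$j_*\cO_V$. Hence $H^1(V^\alpha(g,w),\cO)$ is a direct summand of
$H^1(V(g,w),\cO)$, and $V^\alpha$ has genus zero. Now choose a Schubert
variety $S'\subseteq G/P_\alpha$ of dimension $N-n$ whose general
translate meets the image of $V_\alpha$, and write
$f_\alpha^{-1}(S')=S(w)$. The curve $V(g,w)$ contains a fiber
$h^{-1}(x)$ as a closed subscheme. Thus
$R^1h_*\cO_V\otimes k(x)=H^1(h^{-1}(x),\cO)=0$, and $R^1h_*\cO_V$
vanishes near $x$.
\end{proof}

The next lemma is our way of recognizing varieties of genus zero.

\begin{lemma}\label{crit}
Let $\cC$ be a class of varieties over $\cB$. Assume that, for all
$V\in\cC$ and all simple roots $\alpha$, we have $V^\alpha\in\cC$ and
the sheaf $R^1h_*\cO_V$ is torsion. Then all members of $\cC$ have
genus zero.
\end{lemma}

\begin{proof}
We use descending induction on $n$. Let $V\in\cC$ and
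$\ell(w)=N-n+1$, and choose $\alpha$ such that $ws_\alpha<w$. If
$\alpha$ raises $V$, then $V(g,w)\cong V^\alpha(g,ws_\alpha)$ for
general $g$, and the induction hypothesis applies. Otherwise, $V(g,w)$
is the preimage under $h$ of a finite subscheme of $V_\alpha$, which
avoids the support of $R^1h_*\cO_V$. As $R^1h_*$ is right exact, we
get $H^1(V(g,w),\cO)=0$.
\end{proof}

\begin{corollary}\label{mf}
A multiplicity-free subvariety $V$ of $\cB$ is normal, tame and of
genus zero. Each $V^\alpha$ is again a multiplicity-free subvariety.
\end{corollary}

\begin{proof}
Normality is \cite[Theorem 1]{B3}. By Lemma \ref{raise}, the
multidegrees of $V^\alpha$ are $0$ or $1$. So $\nu^\alpha$ is finite
and birational onto a multiplicity-free subvariety; as the latter is
normal, $\nu^\alpha$ is a closed immersion. If $\alpha$ does not raise
$V$, then $V=V^\alpha$ and $h$ is a $\mP^1$-bundle. Now Lemma
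\ref{crit} applies.
\end{proof}

\section{Direct images of canonical sheaves}

In this section, $X$ denotes any normal variety. Let $\omega_X$ be the
sheaf of rational forms of top degree which are regular on the smooth
locus, and let $\omega_X^\bullet$ be the dualizing complex. We consider
the following subsheaf $\tau_X$ of $\omega_X$.

If $p=0$, then $\tau_X$ is the direct image of the canonical sheaf of a
desingularization. If $p>0$, let $F$ be the absolute Frobenius morphism
and $C:F_*\omega_X\to\omega_X$ its trace, the Cartier operator. Then
$\tau_X$ is the {\it test submodule}, that is, the smallest nonzero
coherent subsheaf of $\omega_X$ which is stable under $C$
\cite[\S 2]{BST}. By minimality, any nonzero coherent subsheaf $\cF$ of
$\tau_X$ satisfies
\begin{equation}\label{gen}
\tau_X=\sum_{e\geq 0}C^e(F^e_*\cF),
\end{equation}
and finitely many terms suffice.

In both cases, the formation of $\tau_X$ commutes with restriction to
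open subsets, and $\tau_X=\omega_X$ on the smooth locus. We say that
$X$ has {\it rational singularities} if it is Cohen-Macaulay and
$\tau_X=\omega_X$. This is the usual notion if $p=0$, and it is
$F$-rationality if $p>0$ \cite[\S 2]{BST}. It holds for $X$ if and only
if it holds for $X\times\mA^1$.

For $p>0$, the vanishing in the next lemma appears in \cite[\S 3]{L},
where it is obtained by means of alterations.

\begin{lemma}\label{bir}
Let $h:X\to X'$ be a projective birational morphism of normal
varieties, with fibers of dimension at most one. If $X'$ has rational
singularities, then $Rh_*\tau_X=\omega_{X'}$.
\end{lemma}

\begin{proof}
For $p=0$, this follows from the Grauert-Riemenschneider theorem. Let
$p>0$; we may assume that $X'$ is affine. The subsheaf $h_*\tau_X$ of
$\omega_{X'}$ is nonzero and stable under $C$, so it equals
$\omega_{X'}$. Let $\cL$ be an ample invertible sheaf on $X$. As $h$ is
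birational, $\cL^{-1}$ has a nonzero section, which embeds
$\cF:=\tau_X\otimes\cL^m$ into $\tau_X$. For large $m$, we have
$H^1(X,F^e_*\cF)=H^1(X,\cF)=0$ for all $e$. Since $H^1(X,-)$ is right
exact on coherent sheaves, (\ref{gen}) yields $H^1(X,\tau_X)=0$.
\end{proof}

\begin{lemma}\label{fib}
Let $X'$ be a projective variety with rational singularities,
$\pi:P\to X'$ a Zariski locally trivial $\mP^1$-bundle, and $j:X\to P$
a finite surjective morphism of normal varieties, of degree $m$
invertible in $k$. Put $h:=\pi j$. If $h_*\cO_X=\cO_{X'}$ and
$R^1h_*\cO_X$ is torsion, then $Rh_*\tau_X\cong\omega_{X'}[-1]$.
\end{lemma}

\begin{proof}
The map $\varepsilon:=m^{-1}{\rm Tr}$ projects $j_*\cO_X$ onto $\cO_P$;
let $\cE$ be its kernel. The transpose $\varepsilon^*$ projects
$j_*\omega_X=\sHom(j_*\cO_X,\omega_P)$ onto $\omega_P$, with kernel
$\sHom(\cE,\omega_P)$. By assumption, the restriction of $\cE$ to the
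generic fiber of $\pi$ is a vector bundle without cohomology. By Serre
duality, so is that of $\sHom(\cE,\omega_P)$. Note also that
$\tau_X=\omega_X$ along the generic fiber of $h$, as $X$ is normal.

We will check that $\varepsilon^*$ induces a decomposition
$$
j_*\tau_X=\tau_P\oplus\cT.
$$
Then $\pi_*\cT=0$ and $R^1\pi_*\cT$ is torsion, whereas
$R\pi_*\tau_P=R\pi_*\omega_P=\omega_{X'}[-1]$. So it will remain to
show that $R^1\pi_*\cT=0$.

If $p=0$, the decomposition holds because pull-backs and traces of
regular forms on desingularizations are regular. Further,
$R^1h_*\tau_X$ is the first direct image of the canonical sheaf of a
desingularization of $X$. So it is torsion-free by
\cite[Theorem 2.1]{Ko}, and its summand $R^1\pi_*\cT$ vanishes.

Let $p>0$, and restrict to an affine open subset of $X'$. As $j$ is
separable, $\varepsilon$ commutes with $p$-th powers. Dually,
$\varepsilon^*$ commutes with $C$. Choose a nonzero $c\in k[X']$ such
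that $c\,\omega_X\subseteq\tau_X$. By (\ref{gen}), we have
$\tau_X=\sum_e C^e(c\,\omega_X)$ and $\tau_P=\sum_e C^e(c\,\omega_P)$,
whence the decomposition. Next choose a nonzero $c'\in k[X']$ which
kills $H^1(P,\cT)$. Applying $1-\varepsilon^*$ to the equality
$\tau_X=\sum_e C^e(c'\tau_X)$, we get a surjection
$\bigoplus_{e\leq e_0}F^e_*\cT\to\cT$ with components $C^e\circ c'$.
The induced map on $H^1$ is both surjective and zero, so that
$H^1(P,\cT)=0$.
\end{proof}

Now consider the complex
$$
\cD_X:=R\sHom(\tau_X[\dim X],\omega_X^\bullet).
$$
It lives in nonnegative degrees, and
$\cH^0(\cD_X)=\sHom(\tau_X,\omega_X)=\cO_X$. The sheaf
$$
\cN_X:=\bigoplus_{i\geq 1}\cH^i(\cD_X)
$$
is supported in the singular locus. If $\cN_X=0$, then
$\tau_X[\dim X]\cong\omega_X^\bullet$ by biduality. In that case $X$ is
Cohen-Macaulay and $\tau_X$ is reflexive, so that $X$ has rational
singularities.

\begin{lemma}\label{dual}
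In the situation of Lemma \ref{bir} or of Lemma \ref{fib}, we have
$h_*\cN_X=0$ and $R^1h_*\cO_X=0$.
\end{lemma}

\begin{proof}
In both cases $Rh_*\tau_X[\dim X]\cong\omega_{X'}^\bullet$, so that
$Rh_*\cD_X\cong\cO_{X'}$ by duality for $h$. The spectral sequence
$R^ah_*\cH^b(\cD_X)\Rightarrow\cH^{a+b}(Rh_*\cD_X)$ has only the
columns $a=0,1$. So it degenerates, and its terms with $a+b\geq 1$
vanish.
\end{proof}

\section{Varieties of genus zero and their sections}

The last step of the following proof is the argument of
\cite[Lemma 8]{B1}.

\begin{theorem}\label{zero}
Let $V$ be a tame variety of genus zero over $\cB$. Then $V$ has
rational singularities, and $Rh_*\cO_V=\cO_{V_\alpha}$ for every simple
root $\alpha$.
\end{theorem}

\begin{proof}
We use descending induction on $n$ and, for fixed $n$, ascending
induction on the degree of $\nu$ onto its image. Let
$\Sigma\subseteq\cB$ be the support of $\nu_*\cN_V$. We claim that, for
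each $\alpha$, the set $\Sigma$ is a union of fibers of $f_\alpha$ and
$R^1h_*\cO_V=0$.

If $j:V\to V^\alpha$ is an isomorphism, then $V$ is a product with
$\mP^1$, locally over $V_\alpha$. The support of $\cN_V$ is stable
under all automorphisms of these products, and the claim follows.

Otherwise, either $\alpha$ raises $V$, or $j$ is surjective of degree
at least two. By Lemma \ref{raise} and the induction hypothesis,
$V^\alpha$ has rational singularities; hence so has $V_\alpha$. In the
first case, Lemma \ref{bir} applies to $h$. In the second case Lemma
\ref{fib} applies, by Lemma \ref{raise}. So Lemma \ref{dual} gives
$R^1h_*\cO_V=0$ and $f_{\alpha*}\nu_*\cN_V=0$. Let $\Sigma'$ be an
irreducible component of $\Sigma$, and $\cF$ the subsheaf of
$\nu_*\cN_V$ of sections supported in $\Sigma'$. Then $\cF$ has support
$\Sigma'$, and $f_{\alpha*}\cF=0$. Therefore $f_\alpha$ is not
generically finite on $\Sigma'$, that is, $\Sigma'$ is a union of
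fibers. The claim is proved.

As the $P_\alpha$ and $B$ generate $G$, the set $\Sigma$ is empty or
equal to $\cB$. But $\dim\Sigma<n\leq N$. Hence $\cN_V=0$.
\end{proof}

We now compute the cohomology of all general Schubert sections. For
subvarieties in characteristic zero, the vanishing in (iii) below also
follows from Theorem \ref{zero} and the vanishing theorem of \cite{B2}.

\begin{corollary}\label{sections}
Let $V$ be a tame variety of genus zero over $\cB$. The following hold
for general $g\in G$ and all $w\in W$.

\noindent
(i) The sheaf $\nu_*\cO_V$ is Tor-independent of $\cO_{gS}$, for every
union $S$ of Schubert varieties.

\noindent
(ii) $H^i(V(g,w),\cO)=0$ for $i\geq 1$, and the algebra
$H^0(V(g,w),\cO)$ is reduced. It has dimension at most one if $V$ is a
multiplicity-free subvariety.

\noindent
(iii) Let $\cJ_w$ be the ideal sheaf of $\nu^{-1}(g\,\partial S(w))$ in
$V(g,w)$. Then $H^i(V(g,w),\cJ_w)=0$ for $i\neq n+\ell(w)-N$. If $p>0$,
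then $F$ acts bijectively on the remaining group.
\end{corollary}

\begin{proof}
Assertion (i) is a special case of \cite{MS}: on a homogeneous variety
in any characteristic, a coherent sheaf is Tor-independent of a general
translate of another one. It implies that $\nu_*\cO_V$ is
Tor-independent of $g\cI_w$, with tensor product $\nu_*\cJ_w$.

Let $p_1,p_2$ be the projections of $\cB\times_{G/P_\alpha}\cB$, and
$\Delta$ the diagonal divisor. On the derived category of $\cB$,
consider the functors
$$
D_\alpha\cF:=Rp_{1*}p_2^*\cF=f_\alpha^*Rf_{\alpha*}\cF,\qquad
T_\alpha\cF:=Rp_{1*}(\cO(-\Delta)\otimes p_2^*\cF).
$$
They fit into a distinguished triangle
$T_\alpha\cF\to D_\alpha\cF\to\cF$. Let
$w=s_{\alpha_1}\cdots s_{\alpha_l}$ be a reduced expression. Let
$\Gamma$ be the variety of all $(x_0,\ldots,x_l)\in\cB^{l+1}$ such that
$f_{\alpha_i}(x_{i-1})=f_{\alpha_i}(x_i)$ for all $i$, and
$\partial\Gamma$ the sum of the divisors $x_{i-1}=x_i$. Let $a$ and $b$
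be the first and last projections, two smooth morphisms. Then
$$
D_{\alpha_1}\cdots D_{\alpha_l}\cF=Ra_*b^*\cF,\qquad
T_{\alpha_1}\cdots T_{\alpha_l}\cF
=Ra_*(\cO(-\partial\Gamma)\otimes b^*\cF).
$$
The fiber of $a$ at $gB$ is a Bott-Samelson resolution of $gS(w)$, via
$b$. Take $\cF=\nu_*\cO_V$. By (\ref{bs}), (i) and the projection
formula, the derived fibers of these two complexes at a general point
$gB$ are $R\Gamma(V(g,w),\cO)$ and $R\Gamma(V(g,w),\cJ_w)$.

By Theorem \ref{zero}, we have
$D_\alpha\nu_*\cO_V=\nu^\alpha_*\cO_{V^\alpha}$. Iterating, we obtain
$Ra_*b^*\nu_*\cO_V=\nu'_*\cO_{V'}$ for a tame variety $\nu':V'\to\cB$.
These identifications respect products. So $\cO_{V(g,w)}$ has no higher
cohomology, and its algebra of sections is that of a general fiber of
$\nu'$. Either this fiber is empty, or $\nu'$ is surjective of degree
$d_1(V')$, invertible in $k$, and the fiber is reduced. In the
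multiplicity-free case, $\nu'$ is a closed immersion by Corollary
\ref{mf}. This proves (ii).

Next we show, by induction on $l$ and for all tame $V$ of genus zero,
that the generic stalk of $T_{\alpha_1}\cdots T_{\alpha_l}\nu_*\cO_V$
is concentrated in degree $n+l-N$. For $l=0$, this stalk vanishes
unless $n=N$. Let $l\geq 1$ and $\alpha:=\alpha_l$. We have a
distinguished triangle
$$
\nu_*\cO_V[-1]\to T_\alpha\nu_*\cO_V\to\nu^\alpha_*\cO_{V^\alpha}.
$$
If $\alpha$ raises $V$, then $T_{\alpha_1}\cdots T_{\alpha_{l-1}}$
sends both outer terms to complexes with generic stalk in degree
$n+l-N$. Otherwise $\cO_{V^\alpha}\to j_*\cO_V$ is split injective, so
that the middle term is a direct summand of the first one. In both
cases the induction goes through. This proves the vanishing in (iii).

Finally, let $p>0$. By (ii), $F$ is bijective on the cohomology of
$\cO_{V(g,w)}$. Removing Schubert cells one at a time and using (i), we
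get a filtration of $\cO_{V(g,w)}/\cJ_w$ by ideals, with layers the
$\cJ_v$ for $v<w$. By induction on $w$ and the five lemma, $F$ is
bijective on the cohomology of this quotient, and hence on that of
$\cJ_w$.
\end{proof}

\section{The degeneration of the diagonal and vanishing theorems}

In this section, we show that varieties of genus zero inherit the
cohomological properties of Schubert varieties with respect to
homogeneous vector bundles. A vector bundle on $\cB$ and its pull-backs
are denoted by the same letter. If $p>0$ and $q=p^e$, an additive map
$u$ of sheaves of modules is {\it $q$-linear} if $u(cx)=c^qu(x)$ for
all functions $c$. Such maps can be pulled back along any morphism.

\begin{theorem}\label{transfer}
Let $V$ be a tame variety of genus zero over $\cB$, and $\cK$ a
$G$-linearized vector bundle on $\cB$.

\noindent
(i) Assume that $H^i(S(w),\cI_w\otimes\cK)=0$ for all $w$ and all
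$i\geq 1$. Then $H^i(V,\cK)=0$ for $i\geq 1$. If $V$ is a
multiplicity-free subvariety, then $H^0(\cB,\cK)\to H^0(V,\cK)$ is
surjective.

\noindent
(ii) Assume that $H^i(S(w),\cK)=0$ for all $w$ and all $i\neq\ell(w)$.
Then $H^i(V,\cK)=0$ for $i\neq n$.

\noindent
(iii) Let $p>0$. Let $u:\cK\to\cK'$ be a $q$-linear map, commuting with
$G$, between two bundles as in (ii). If $u$ is injective on
$H^{\ell(w)}(S(w),\cK)$ for all $w$, then it is injective on
$H^n(V,\cK)$.
\end{theorem}

\begin{proof}
Replacing $\nu$ with a translate, we may assume that Corollary
\ref{sections} holds for $g=1$. Let $S^-(w):=w_0S(w_0w)$ be the
opposite Schubert variety, of dimension $N-\ell(w)$, and let $\cI_w^-$
be the ideal sheaf of its boundary. By equivariance, our assumptions
hold for these varieties too.

By \cite[Theorem 16]{BP}, there is a closed subscheme
$\cZ\subseteq\cB\times\cB\times\mA^1$, flat over $\mA^1$, such that
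each fiber $\cZ_t$ with $t\neq 0$ is the graph of an element of $T$,
and $\cZ_0$ is the reduced union
$$
\cZ_0=\bigcup_{w\in W}S(w)\times S^-(w).
$$
Choose a total order on $W$ refining the Bruhat order. The component
$S(w)\times S^-(w)$ meets the union of the later ones along
$S(w)\times\partial S^-(w)$, and the union of the earlier ones along
$\partial S(w)\times S^-(w)$, as in \cite[Lemma 12]{BP}. These
intersections are reduced, since all components are Schubert varieties
for one Borel subgroup of $G\times G$. Hence $\cO_{\cZ_0}$ has two
filtrations by ideals, with respective layers
\begin{equation}\label{layers}
\cO_{S(w)}\boxtimes\cI^-_w\qquad\text{and}\qquad
\cI_w\boxtimes\cO_{S^-(w)}\qquad(w\in W).
\end{equation}

(i) Let $\cF$ be a coherent sheaf on $\cB$ such that all complexes
$R\Gamma(\cB,\cF\otimes^L\cO_{S(w)})$ live in degrees $\leq 0$. The
derived direct image of $\cO_{\cZ}\otimes^L(\cF\boxtimes\cK)$ on
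$\mA^1$ is a perfect complex. Its derived fiber at $t\neq 0$ is
isomorphic to $R\Gamma(\cB,\cF\otimes\cK)$. By the first filtration,
its derived fiber at $0$ is an iterated extension of the complexes
$$
R\Gamma(\cB,\cF\otimes^L\cO_{S(w)})\otimes
R\Gamma(S^-(w),\cI_w^-\otimes\cK),
$$
which live in degrees $\leq 0$. By semicontinuity,
$H^i(\cB,\cF\otimes\cK)=0$ for $i\geq 1$.

This applies to $\cF=\nu_*\cO_V$, by Corollary \ref{sections}. If $V$
is a multiplicity-free subvariety, it also applies to the ideal sheaf
of $V$, because $H^0(S(w),\cO)\to H^0(V(1,w),\cO)$ is then surjective.
Both assertions follow.

(ii) Let $\cZ^V$ be the preimage of $\cZ$ in $V\times\cB\times\mA^1$.
By (\ref{layers}) and Corollary \ref{sections}(i), the pull-back of
$\nu_*\cO_V$ from the first factor is Tor-independent of
$\cO_{\cZ_0}$. The same is clear for the other fibers of $\cZ$. It
follows that $\cZ^V$ is flat over $\mA^1$, and that the structure sheaf
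of its fiber $\cZ_0^V$ has a filtration by ideals with layers
$\cJ_w\boxtimes\cO_{S^-(w)}$. Pull back $\cK$ to $\cZ^V$ from the
second factor. By Corollary \ref{sections}(iii), the tensor product of
each layer with $\cK$ has cohomology in degree $n$ only, equal to
\begin{equation}\label{kunneth}
H^{n+\ell(w)-N}(V(1,w),\cJ_w)\otimes H^{N-\ell(w)}(S^-(w),\cK).
\end{equation}
Therefore, over a neighborhood of $0$ in $\mA^1$, the only nonzero
direct image of $\cK$ is the $n$-th one, say $\cH$; it is locally free,
and the direct images commute with base change. Since
$H^i(\cZ^V_t,\cK)\cong H^i(V,\cK)$ for $t\neq 0$, this proves (ii).

(iii) The map $u$ induces a $q$-linear map $\cH\to\cH'$. On the fiber
at $0$ it preserves the filtrations, because these come from ideals. On
the layer (\ref{kunneth}) it acts by $F^e\otimes u$, which is injective
by Corollary \ref{sections}(iii) and our assumption. So $u$ is
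injective on the fiber at $0$. As $k$ is perfect, injectivity on a
fiber means that the matrix of $u$ in local bases has rank equal to
that of $\cH$ at this point. This is an open condition. Thus $u$ is
injective on a general fiber, that is, on $H^n(V,\cK)$.
\end{proof}

\section{Large varieties of genus zero have rational singularities}

Let $X$ be an equivariant embedding of $G$. By \cite[\S 4]{BT}, all
$X(w)$ have rational singularities; for $p>0$, they are even strongly
$F$-regular. Consider
$$
E:=G\times_B\oB=\{(gB,x)\in\cB\times X~\vert~g^{-1}x\in\oB\},
$$
with its projections $\psi:E\to\cB$ and $\varphi:E\to X$. The first one
is locally trivial with fiber $\oB$; the second one is projective, and
an isomorphism over $G$. For a scheme $S$ over $\cB$, put
$E_S:=S\times_{\cB}E$. If $V$ is a subvariety of $\cB$, then $E_{\tV}$
is a normal variety, and $\varphi$ induces a projective birational
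morphism
$$
\varphi_V:E_{\tV}\to\tX(V)
$$
which is an isomorphism over $G$. For Schubert varieties, this is the
partial desingularization of \cite[\S 7]{BP}.

\begin{theorem}\label{main}
Let $X$ be an equivariant embedding of a connected reductive group $G$,
and $V$ a subvariety of $\cB$.

\noindent
(i) If $V$ is tame of genus zero, then $\tX(V)$ has rational
singularities, and $R\varphi_{V*}\cO_{E_{\tV}}=\cO_{\tX(V)}$.

\noindent
(ii) If $V$ is multiplicity-free, then $X(V)$ is normal, with rational
singularities.
\end{theorem}

\begin{proof}
We first reduce to cones, following \cite[\S 4]{BT}. By Sumihiro's
theorem, $X$ is covered by $G\times G$-stable open subsets of
projective embeddings, so we may assume that $X$ is projective. By
\cite[Proposition 4.1]{BT}, the affine cone over $X$ for a suitable
very ample sheaf is an equivariant embedding of $G\times\mG_m$. This
group has the same flag variety as $G$. The complement of the vertex is
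a locally trivial $\mG_m$-bundle over $X$, and all our constructions
commute with pull-back to it.

So we assume from now on that $X$ is affine, and that a central
subgroup $\mG_m$ of $G$ defines a grading of $k[X]$ by nonnegative
integers, with $k[X]_0=k$. Let $0$ be the vertex. Then $X$ is a closed
submonoid of a matrix algebra, and the determinant is a homogeneous
function $\sigma\in k[X]$ with zero set $X\setminus G$, such that
$\sigma(gx)=\sigma(g)\sigma(x)$; see the proof of [{\sl loc. cit.}].

\begin{lemma}\label{cone}
(i) If $p>0$, there exist $q=p^e$ and a $k[X]$-linear map
$\eta:F^e_*k[X]\to k[X]$ such that $\eta(\sigma)=1$ and that $\eta$
preserves the ideals of all $X(w)$.

\noindent
(ii) For any union $S$ of Schubert varieties,
$H^0(E_S,\cO)=k[X(S)]$ and $H^i(E_S,\cO)=0$ for $i\geq 1$.
\end{lemma}

\begin{proof}
(i) Let $X'\to X$ be an equivariant desingularization, and $\partial$
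the reduced divisor $X'\setminus G$. By
\cite[Lemma 4.1 and Proposition 4.2]{BT}, such an $X'$ exists, and it
has a Frobenius splitting $\xi$, compatible with all $X'(w)$, which
extends to a map $F_*\cO_{X'}((p-1)\partial)\to\cO_{X'}$. Then $\xi^e$
sends $\cO_{X'}((q-1)\partial)$ to $\cO_{X'}$. Choose $q$ such that
${\rm div}(\sigma)\leq(q-1)\partial$, and put
$\eta(c):=\xi^e(c/\sigma)$ for $c\in k[X]=H^0(X',\cO_{X'})$. As $\xi$
preserves the ideal of $X(w)\cap G$ in $k[G]$, this map has the
required properties.

(ii) Let $I(S)$ be the ideal of $X(S)$. We claim that
\begin{equation}\label{sum}
I(S)+I(S')=I(S\cap S')
\end{equation}
for any two unions $S,S'$ of Schubert varieties. Let $J$ be the
left-hand side. The equality holds after inverting $\sigma$, since
$S\cap S'$ is reduced. So it suffices to show that $\sigma c\in J$
implies $c\in J$. If $p>0$, this follows from $c=\eta(\sigma c^q)$.
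If $p=0$, then $X$ and the $X(w)$ have integral models whose reductions
are equivariant embeddings with their large Schubert varieties
\cite[proof of Theorem 4.4]{BT}, and (\ref{sum}) follows by reduction
modulo large primes.

By (\ref{sum}) and the Mayer-Vietoris sequence, we are reduced to the
case where $S=S(w)$. We use induction on $\ell(w)$, the case $w=1$
being trivial. Write $w=s_\alpha v$ with $v<w$. Each of the morphisms
$$
P_\alpha\times_BS(v)\to S(w),\qquad P_\alpha\times_BX(v)\to X(w)
$$
is projective and birational, with normal target, and its source is a
closed subscheme of the product of the target with $\mP^1$. So the
derived direct image of the structure sheaf is the structure sheaf.
The same holds for $P_\alpha\times_BE_{S(v)}\to E_{S(w)}$ by flat base
change, and for $P_\alpha\times_BE_{S(v)}\to P_\alpha\times_BX(v)$ by
the induction hypothesis. Hence it holds for $E_{S(w)}\to X(w)$.
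\end{proof}

We resume the proof of Theorem \ref{main}. The sheaf
$\cA:=\psi_*\cO_E$ is graded, and its homogeneous components are
$G$-linearized vector bundles. Applying Lemma \ref{cone}(ii) to $S(w)$
and to $\partial S(w)$, we get $H^i(S(w),\cI_w\otimes\cA)=0$ for
$i\geq 1$. So Theorem \ref{transfer}(i) yields
$$
H^i(E_{\tV},\cO)=H^i(\tV,\cA)=0\quad\text{for }i\geq 1.
$$
Further, $R:=H^0(E_{\tV},\cO)$ is the coordinate ring of $\tX(V)$, by
normality. This proves that $R\varphi_{V*}\cO=\cO$. If $V$ is
multiplicity-free, then $V=\tV$ is tame of genus zero by Corollary
\ref{mf}, and the map $k[X]=H^0(\cB,\cA)\to R$ is surjective by Theorem
\ref{transfer}(i). Thus $X(V)=\tX(V)$, and (ii) will follow from (i).

By Theorem \ref{zero}, $\tV$ has rational singularities. If $p=0$, so
has $E_{\tV}$, which is locally isomorphic to $\tV\times\oB$. Since
$R\varphi_{V*}\cO=\cO$, so has $\tX(V)$.

Let now $p>0$. The ring $R$ is graded, with $R_0=k$; let $\fm$ be its
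homogeneous maximal ideal. Put $b:=\dim B$, so that $\dim R=n+b$. As
$\oB$ is Cohen-Macaulay, its local cohomology at $0$ is concentrated in
degree $b$. It is a graded $B$-module with finite dimensional
components; let $\cK$ be the associated direct sum of $G$-linearized
vector bundles on $\cB$. The set $\varphi^{-1}(0)$ is the zero section
of $\psi$. Hence, for any variety $S$ over $\cB$, the $i$-th cohomology
group of $\cO_{E_S}$ with support in the preimage of $0$ is
$H^{i-b}(S,\cK)$. Using the vanishing obtained above, we get
\begin{equation}\label{local}
H^i_0(X(w),\cO)=H^{i-b}(S(w),\cK),\qquad
H^i_{\fm}(R)=H^{i-b}(\tV,\cK).
\end{equation}
Since $X(w)$ is Cohen-Macaulay of dimension $\ell(w)+b$, Theorem
\ref{transfer}(ii) applies to the components of $\cK$. It shows that
$H^i_{\fm}(R)=0$ for $i\neq n+b$. So $R$ is Cohen-Macaulay.

Take $q=p^e$ as in Lemma \ref{cone}(i). The operator
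$c\mapsto\sigma c^q$ on $\cO_E$ induces a $q$-linear map
$u:\cK\to\cK$, compatibly with (\ref{local}). It sends distinct
homogeneous components to distinct ones. It commutes with $G$, once the
linearization of the target is twisted by a character of $G$. On
$k[X(w)]$, this operator has the left inverse $\eta$; so $u$ is
injective on $H^{\ell(w)}(S(w),\cK)$. By Theorem \ref{transfer}(iii),
the map $\sigma F^e$ is injective on $H^{n+b}_{\fm}(R)$.

Let $\tau\subseteq\omega$ be the stalks at $\fm$ of
$\tau_{\tX(V)}\subseteq\omega_{\tX(V)}$. By local duality, this
injectivity means that $C^e(\sigma\omega)=\omega$. Iterating, we obtain
$$
\omega=C^{me}(\sigma^{1+q+\cdots+q^{m-1}}\omega)
\quad\text{for all }m\geq 1.
$$
The open subset $\sigma\neq 0$ of $\tX(V)$ is locally isomorphic to
$\tV\times B$, and hence has rational singularities. So a power of
$\sigma$ kills $\omega/\tau$. Taking $m$ large, we get $\omega=\tau$.
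Thus the support of $\omega_{\tX(V)}/\tau_{\tX(V)}$ misses the vertex.
Being closed and stable under $\mG_m$, it is empty.
\end{proof}

\noindent
{\sc Remark.} One cannot replace $F$-rationality with the
$F$-regularity known for large Schubert varieties. Indeed, let
$G={\rm GL}(2)^m$ and let $X$ be the product of $m$ spaces of
$2\times 2$ matrices. Then $X(V)$ is the product of an affine space
with the multicone over $V\subseteq(\mP^1)^m$. By \cite[\S 2]{L}, there
are multiplicity-free $V$ for which this multicone is not $F$-pure.

\section{Criteria in the canonical completion}

In this section, $G$ is semisimple and adjoint, of rank $r$, and $\bX$
is its canonical completion. Its boundary divisors $D_1,\ldots,D_r$
intersect transversally along the closed orbit $Y\cong\cB\times\cB$,
where left multiplication acts on the first factor. By
\cite[\S 1 and Corollary 4]{BP}, local equations of the $D_i$ form a
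regular sequence on $\oB$, and the scheme $\oB\cap Y$ is the reduced
union
$$
Z=\bigcup_{x\in W}S(x)\times S(xw_0).
$$

\begin{lemma}\label{fiber}
Let $g\in G$, $w\in W$, $y\in Bw^{-1}w_0B/B$ and $z:=(gB,y)\in Y$. For
any subvariety $V$ of $\cB$, the fiber of $E_{\tV}\to\bX$ at $z$
contains $\tV(g,w)$ as a closed subscheme with the same support.
\end{lemma}

\begin{proof}
The fiber $\varphi^{-1}(z)$ is the subscheme of $\cB$ consisting of the
$g'B$ such that $(g'^{-1}gB,y)\in Z$. We have $y\in S(xw_0)$ if and
only if $x\leq w^{-1}$. So, on points, this condition reads
$g'^{-1}gB\in S(w^{-1})$, that is, $g'B\in gS(w)$. Thus
$\varphi^{-1}(z)_{red}=gS(w)$, and we pull back to $\tV$.
\end{proof}

\begin{theorem}\label{normal}
For a subvariety $V$ of $\cB$, in any characteristic, the following
conditions are equivalent:

\noindent
(i) $\bX(V)$ is normal.

\noindent
(ii) $\bX(V)$ is normal and Cohen-Macaulay, with rational
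singularities.

\noindent
(iii) The scheme $\bX(V)\cap Y$ is reduced.

\noindent
(iv) $V$ is multiplicity-free.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (iv)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(i) is trivial.

Let $E'$ be the preimage of $Y$ in $E_{\tV}$. It is a locally trivial
fibration over $\tV$ with fiber $Z$. So it is reduced, of dimension
$n+N$, and local equations of the $D_i$ form a regular sequence on
$E_{\tV}$.

(iv)$\Rightarrow$(iii) By Theorem \ref{main} and the projection
formula, the Koszul complex of these equations on $\bX(V)$ is
isomorphic to $R\varphi_{V*}\cO_{E'}$. In degree zero, this gives
$\cO_{\bX(V)\cap Y}=\varphi_{V*}\cO_{E'}$, a sheaf of reduced rings.

(i) or (iii)$\Rightarrow$(iv) Let $\ell(w)=N-n$ and $d_w(\tV)\neq 0$.
By Lemma \ref{fiber}, the variety $Y_w:=\cB\times S(w^{-1}w_0)$ is
contained in $\bX(V)$. Its dimension is $N+n=\dim\bX(V)-r$. So it is an
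irreducible component of $\bX(V)\cap Y$, the image of $E'$. If (iii)
holds, the local ring of $\bX(V)$ along $Y_w$ has dimension $r$, and
its maximal ideal has $r$ generators; so it is regular. Thus, under
either assumption, $\bX(V)$ is normal at a general point $z$ of $Y_w$.

By Lemma \ref{fiber}, the fiber of $E_{\tV}\to\bX(V)$ at $z$ is finite,
of length at least $d_w(\tV)$. By Zariski's main theorem, this proper
birational morphism is an isomorphism over a neighborhood of $z$. Hence
$d_w(\tV)=1$.
\end{proof}

\begin{theorem}\label{rational}
Let $V$ be a subvariety of $\cB$. If the normalization of $\bX(V)$ has
rational singularities, then $V$ has genus zero. The converse holds if
$V$ is tame, and in particular if $p=0$.
\end{theorem}

\begin{proof}
The converse is Theorem \ref{main}(i). For the direct assertion, let
$\ell(w)=N-n+1$, let $g$ be general, and let $z$ be as in Lemma
\ref{fiber}. The fiber of $E_{\tV}\to\bX$ at $z$ has dimension at most
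one. So the same holds for all fibers over some affine neighborhood
$U$ of $z$. Let $U'$ be the preimage of $U$ in $E_{\tV}$. Lemmas
\ref{bir} and \ref{dual} apply to the restriction of $\varphi_V$ to
$U'$, and give $H^1(U',\cO)=0$. But $H^1(U',-)$ is right exact on
coherent sheaves, and $\tV(g,w)$ is a closed subscheme of $U'$. Hence
$H^1(\tV(g,w),\cO)=0$.
\end{proof}

\noindent
{\sc Remark.} Let $p=0$ and let $V$ be a curve. Then $\bX(V)$ is normal
if and only if $V$ has degree at most one on each Schubert divisor. Its
normalization has rational singularities if and only if $V$ is a
rational curve, whatever its degrees and its singularities.

\section{Spherical subgroups, and a wild example}

We return to a connected reductive group $G$. Let $H$ be a connected
spherical subgroup, that is, a smooth connected closed subgroup with
finitely many orbits in $\cB$. The closures of the double classes $HgB$
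are large varieties; for $H=B$, they are the large Schubert varieties.

\begin{corollary}\label{sph}
If $p>0$, assume that $p\neq 2$ and that the open $H$-orbit in $\cB$ is
separable. Then, in any equivariant embedding of $G$, the normalization
of the closure of any double class $HgB$ has rational singularities.
\end{corollary}

\begin{proof}
Let $y\in G/P_\alpha$. The reduced stabilizer $H_y$ has finitely many
orbits in $f_\alpha^{-1}(y)\cong\mP^1$. So its neutral component
$H_y^0$ acts nontrivially there, and a finite $H_y$-orbit has at most
two points.

We check that all $H$-orbits in $\cB$ are separable, by descending
induction on their dimension. Let $Hx$ be an orbit which is not open.
Choose $\alpha$ such that $f_\alpha$ is generically finite on $Hx$, and
put $y:=f_\alpha(x)$. The open orbit in $f_\alpha^{-1}(Hy)$ is
separable by induction, and it is smooth over $Hy$. So $Hy$ is
separable, that is, $H_y$ is the scheme-theoretic stabilizer of $y$.
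The stabilizer of $x$ lies between $H_y^0$ and $H_y$, so it is smooth
too. It follows that all $H$-orbits in each $G/P_\alpha$ are separable
as well.

Let $\cC$ be the class of varieties $V$ over $\cB$ with a compatible
$H$-action, such that the degree of $\nu$ onto its image is a power of
$2$. It contains the normalizations of the orbit closures. Let
$V\in\cC$. If $\alpha$ raises $V$, then $f_\alpha$ has degree $1$ or
$2$ on $\nu(V)$, by the above; so $\deg\nu^\alpha$ equals $\deg\nu$ or
$2\deg\nu$. Otherwise, $\deg\nu^\alpha$ divides $\deg\nu$. In both
cases, $V^\alpha\in\cC$.

Assume that $\alpha$ does not raise $V$. Let $y$ be a point of the open
orbit of $f_\alpha\nu(V)$, and $V_y$ the fiber of $f_\alpha\nu$ at $y$.
The map $H\times V_y\to V$ is smooth, because $H\to Hy$ is. So $V_y$ is
a normal curve. The connected linear group $H_y^0$ acts nontrivially on
each of its components, which are therefore projective lines. Thus
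$R^1h_*\cO_V$ is torsion. By Lemma \ref{crit}, all members of $\cC$
have genus zero.

Finally, let $V\in\cC$ and $d_w(V)\neq 0$. If $w=1$, then
$d_w(V)=\deg\nu$. Otherwise, choose $\alpha$ such that $ws_\alpha<w$.
Then $V(g,w)$ is a nonempty finite union of finite fibers of $h$. So
$\alpha$ raises $V$, and $d_w(V)=d_{ws_\alpha}(V^\alpha)$ by Lemma
\ref{raise}. By induction, $d_w(V)$ is a power of $2$, as in \cite{B1}.
So $V$ is tame, and Theorem \ref{main} applies.
\end{proof}

We conclude by showing that tameness cannot be omitted from Theorems
\ref{main} and \ref{rational}. The example rests on the familiar loss
of depth for invariants of a group of order $p$, see \cite{F}.

\begin{theorem}\label{wild}
Let $p>0$, $n\geq 3$ and $G={\rm PGL}(2)^{n+1}$. Then $\cB$ contains a
hypersurface $V$ of genus zero such that the normalization of $\bX(V)$
is not Cohen-Macaulay.
\end{theorem}

\begin{proof}
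Let $L\subset\mA^{n+1}$ be the hyperplane $x_0+\cdots+x_n=0$. Its
closure $Q$ in $\cB=(\mP^1)^{n+1}$ is multiplicity-free, hence normal.
Choose $c=(c_0,\ldots,c_n)\in L$ such that $c_1,\ldots,c_n$ are
linearly independent over $\mF_p$; then $c_0\neq 0$. The group
$\Lambda:=\mF_p\,c$ acts on $Q$ by translations, freely outside the
point $\infty:=(\infty,\ldots,\infty)$.

Let $V$ be the image of $Q$ under the finite morphism
$$
\wp:\cB\to\cB,\qquad (x_i)\mapsto(x_i^p-c_i^{p-1}x_i).
$$
On $L$, this is a group homomorphism. Its kernel is reduced, and equal
to $\Lambda$ by the choice of $c$. Hence $\tV=Q/\Lambda$.

A general curve section of $\tV$ is obtained by giving general values
to $n-1$ coordinates. As $\wp$ is \'etale on $\mA^{n+1}$, its preimage
in $Q$ is a disjoint union of $p^{n-1}$ smooth rational curves, each
with an equation $x_i+x_j={\rm const}$ in $\mP^1\times\mP^1$. The group
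$\Lambda$ permutes these curves freely. So the section is a disjoint
union of projective lines, and $V$ has genus zero.

Let $A$ be the local ring of $Q$ at $\infty$, and $U$ its punctured
spectrum; then $H^0(U,\cO)=A$. The Hochschild-Serre spectral sequence
of the \'etale cover $U\to U/\Lambda$ gives an injection
$$
H^1(\Lambda,A)\hookrightarrow H^1(U/\Lambda,\cO)=H^2_{\fm}(A^\Lambda),
$$
where $\fm$ is the maximal ideal of $A^\Lambda$. The trivial module $k$
is a direct summand of $A$, and $H^1(\Lambda,k)\neq 0$. So $A^\Lambda$
has depth at most $2$ and dimension $n\geq 3$. Thus $\tV$ is not
Cohen-Macaulay. Neither is the normalization of $\bX(V)$, since it
contains a principal $B$-bundle over $\tV$ as an open subset.
\end{proof}

\end{document}
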